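\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf A short proof of the higher order asymptotic expansion\\[3pt]
for abstract damped wave equations}
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We give a short proof of Sobajima's expansion of arbitrary order for
$u''+Au+u'=0$, where $A$ is a nonnegative selfadjoint operator.
The symbols of the asymptotic profiles are Cauchy integrals of the successive
powers of one function. At low frequencies they can therefore be summed as a
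geometric series, and the sum is exactly the slow mode of the solution.
This yields the expansion, with explicit constants,
without energy estimates or induction.}
\end{quote}

\section{Introduction}

Throughout, $A$ is a nonnegative selfadjoint operator in a real Hilbert space
$H$, whose inner product and norm are written $(\cdot,\cdot)$ and $\|\cdot\|$.
We study the large time behavior of the solution of
\begin{equation}\label{eq:main}
\begin{cases}
u''(t)+Au(t)+u'(t)=0, & t>0,\\
(u,u')(0)=(u_0,u_1)\in D(A^{1/2})\times H.
\end{cases}
\end{equation}

The model case is the damped wave equation in $\R^N$, where $A=-\Delta$.
Its analysis by separating low and high frequencies goes back to
Matsumura \cite{Ma}. For this equation Takeda \cite{Ta} obtained expansions of
every order in terms of the heat semigroup, and Michihisa \cite{Mi} gave another
derivation and expanded the wave part as well. Both apply Taylor's theorem to the
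Fourier symbol, so that the coefficients appear as derivatives of composite
functions.

In the abstract setting, Ikehata--Nishihara \cite{IN} showed that
$e^{-tA}(u_0+u_1)$ approximates $u(t)$. The optimal error $O(t^{-1})$ is due to
Chill--Haraux \cite{CH}, and Radu--Todorova--Yordanov \cite{RTY} refined the
estimate by spectral analysis. For the comparison with a parabolic solution in
Banach spaces, with noncommuting damping, see Kr\'ol--Latushkin--Tomilov \cite{KLT}.

Sobajima \cite{So1} found the profiles of all orders in closed form.
With $v_0=u_0+u_1$, they are $\overline{u}_0(t)=e^{-tA}v_0$ and, for $\ell\ge1$,
\begin{equation}\label{eq:profiles}
\overline{u}_\ell(t)=A^\ell\left(
\sum_{j=0}^{\ell}\binom{2\ell-1}{\ell+j-1}\frac{(-tA)^j}{j!}e^{-tA}v_0
+\sum_{k=0}^{\ell-1}\binom{2\ell-1}{\ell+k}\frac{(-tA)^k}{k!}e^{-tA}u_1
\right).
\end{equation}
The main theorem of \cite{So1} states that if $u_0,u_1\in D(A^{m+1/2})$, then
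\begin{equation}\label{eq:sobajima}
\left\|u(t)-\sum_{\ell=0}^m\overline{u}_\ell(t)\right\|
\le C(1+t)^{-m-1/2},\qquad t\ge0.
\end{equation}
It is proved through a chain of auxiliary parabolic and hyperbolic problems, a
maximal regularity estimate for $e^{-tA}$, and an induction on weighted energy
inequalities. In \cite[Section 2.2]{So2} Sobajima shortened this argument,
keeping its structure. By a further regularization he also obtained there the
rate $t^{-m-1}$, $t\ge1$, for all data in the energy space.

Our aim is to derive \eqref{eq:sobajima}, together with this improved rate,
from the spectral theorem and Cauchy's integral formula alone.

By the solution of \eqref{eq:main} we mean, as usual, the unique function
$u\in C([0,\infty);D(A^{1/2}))\cap C^1([0,\infty);H)$ with the given initial
values such that
\begin{equation}\label{eq:weak}
\frac{d}{dt}(u',\varphi)+(A^{1/2}u,A^{1/2}\varphi)+(u',\varphi)=0
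\qquad\text{for all }\varphi\in D(A^{1/2}).
\end{equation}
For $t>0$ the profiles \eqref{eq:profiles} make sense for all data,
since $A^ne^{-tA}$ is bounded. We write $\|f\|_{D(A^m)}=\|f\|+\|A^mf\|$.

\begin{theorem}\label{thm:main}
Let $u$ be the solution of \eqref{eq:main} and let $m\in\N\cup\{0\}$.
\begin{itemize}
\item[\bf (i)] For every $t>0$,
\[
\left\|u(t)-\sum_{\ell=0}^m\overline{u}_\ell(t)\right\|
\le\left\{4\Big(\frac{7(m+1)}{t}\Big)^{m+1}+2(1+t)e^{-t/8}\right\}
\big(\|u_0\|+\|u_1\|\big).
\]
\item[\bf (ii)] If in addition $u_0,u_1\in D(A^m)$, then for every $t\ge0$,
\[
\left\|u(t)-\sum_{\ell=0}^m\overline{u}_\ell(t)\right\|
\le C_m(1+t)^{-m-1}\big(\|u_0\|_{D(A^m)}+\|u_1\|_{D(A^m)}\big),
\]
where $C_m$ depends only on $m$.
\end{itemize}
In particular, \eqref{eq:sobajima} holds whenever $u_0,u_1\in D(A^{m+1/2})$.
\end{theorem}

\begin{remark}
The profiles are due to \cite{So1} and the exponent $m+1$ to \cite{So2}.
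What we contribute is the proof and the explicit constants. The energy of the
remainder, also estimated in \cite{So2}, is not discussed here.
\end{remark}

\begin{remark}
Since the constants in {\bf (i)} are explicit, $m$ may depend on $t$.
For $t\ge20$ take $m+1=\lfloor t/20\rfloor$. Then $7(m+1)/t<1/e$, and the error
is at most $Ce^{-t/20}(\|u_0\|+\|u_1\|)$ with an absolute constant $C$.
\end{remark}

The idea of the proof is to start from the profiles and add them up.
Replace $A$ by a number $\lambda\ge0$. Then \eqref{eq:profiles} is visibly a
Taylor coefficient of a product, and hence a Cauchy integral in which $\ell$
enters only through $(\lambda(1+w)^2/w)^\ell$. This one formula both bounds the
profiles and, for small $\lambda$, sums them. No Taylor remainder has to be
estimated, and no coefficients have to be identified afterwards.

The tools are classical. The spectral reduction and the splitting of frequencies
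are used at first order in \cite{CH,RTY}. Summing a geometric series under a
contour integral is the standard proof of Lagrange's expansion
\cite[Section 7.32]{WW}, and its use for binomial sums is known as Egorychev's
method \cite{Eg}. The convergence of a related expansion for the telegraph
equation is studied in \cite{HSSSW}.

Section 2 records the reduction to an ordinary differential equation.
In Section 3 we sum the profiles and prove Theorem \ref{thm:main}.

\section{Preliminary reduction to a scalar equation}

Let $\lambda\ge0$, and let $a,b\in\R$ satisfy $|a|+|b|\le1$. Put
$\delta=\sqrt{1/4-\lambda}$, which lies in $[0,1/2]$ or is purely imaginary.
The solution of $y''+\lambda y+y'=0$, $(y,y')(0)=(a,b)$, is
\begin{equation}\label{eq:y}
y(t)=e^{-t/2}\left(a\cosh(\delta t)
+\Big(\frac a2+b\Big)\int_0^t\cosh(\delta s)\,ds\right).
\end{equation}
Since $|\cosh(\delta s)|\le e^{s\operatorname{Re}\delta}$ for $s\ge0$, we have
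\begin{equation}\label{eq:ybound}
|y(t)|\le(1+t)e^{-(1/2-\operatorname{Re}\delta)t},\qquad t\ge0.
\end{equation}

We use the functional calculus given by the spectral theorem
\cite[Theorem VIII.5]{RS}, applied to the complexification of $A$. In particular,
$\|g(A)\|\le\sup_{\lambda\ge0}|g(\lambda)|$ for every bounded real Borel
function $g$. The next lemma is standard.

\begin{lemma}\label{lem:spectral}
Write \eqref{eq:y} as $y(t)=K_0(t,\lambda)a+K_1(t,\lambda)b$. Then the solution
of \eqref{eq:main} is $u(t)=K_0(t,A)u_0+K_1(t,A)u_1$.
\end{lemma}

\begin{proof}
Let $P_n$ be the spectral projection of $A$ for $[0,n]$. By \eqref{eq:weak} with
$\varphi\in P_nH$, the function $P_nu$ solves $v''+AP_nv+v'=0$ with data
$(P_nu_0,P_nu_1)$. So does $P_n(K_0(t,A)u_0+K_1(t,A)u_1)$. The two coincide
because $AP_n$ is bounded. Now let $n\to\infty$.
\end{proof}

\section{Higher order asymptotic expansion}

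We keep $\lambda,a,b,\delta,y$ as in Section 2 and fix $t\ge0$.
Let $y_\ell$ be the number obtained from $\overline{u}_\ell(t)$ by replacing
$(A,u_0,u_1)$ with $(\lambda,a,b)$.

\subsection{Summation of the asymptotic profiles}

Define the function
\[
G(w)=\Big(b+\frac{a}{1+w}\Big)e^{-t\lambda(1+w)},
\]
which is holomorphic in $|w|<1$.

\begin{lemma}\label{lem:cauchy}
For every $\ell\in\N\cup\{0\}$,
\begin{equation}\label{eq:cauchy}
y_\ell=\frac1{2\pi i}\oint_{|w|=1/2}
\left(\frac{\lambda(1+w)^2}{w}\right)^{\ell}G(w)\,\frac{dw}{w},
\qquad
|y_\ell|\le2\Big(\frac{9\lambda}{2}\Big)^{\ell}e^{-t\lambda/2}.
\end{equation}
\end{lemma}

\begin{proof}
The expression with the integral is the coefficient of $w^\ell$ in
\[
\lambda^\ell(1+w)^{2\ell}G(w)
=\lambda^\ell e^{-t\lambda}\,(a+b+bw)\,(1+w)^{2\ell-1}e^{-t\lambda w}.
\]
For $\ell=0$ this coefficient is $e^{-t\lambda}(a+b)=y_0$. For $\ell\ge1$ it is
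\[
\lambda^\ell e^{-t\lambda}\left(
(a+b)\sum_{j=0}^{\ell}\binom{2\ell-1}{\ell-j}\frac{(-t\lambda)^j}{j!}
+b\sum_{k=0}^{\ell-1}\binom{2\ell-1}{\ell-1-k}\frac{(-t\lambda)^k}{k!}\right),
\]
which is $y_\ell$ by the symmetry of the binomial coefficients.
The bound follows because $|\lambda(1+w)^2/w|\le9\lambda/2$ and
$|G(w)|\le2e^{-t\lambda/2}$ on the circle.
\end{proof}

For small $\lambda$, the sum of all the profiles differs from the solution only
by the fast mode.

\begin{lemma}\label{lem:sum}
If $9\lambda\le1$, then
$\big|y(t)-\sum_{\ell=0}^\infty y_\ell\big|\le2e^{-t/2}$.
\end{lemma}

\begin{proof}
Here $1/3\le\delta\le1/2$. Put $\mu=1/2-\delta$ and $\nu=1/2+\delta$, so that
$\mu+\nu=1$, $\mu\nu=\lambda$ and $0\le\mu/\nu\le1/5$.
In this notation \eqref{eq:y} reads
\begin{equation}\label{eq:modes}
y(t)=\frac{\nu a+b}{\nu-\mu}\,e^{-\mu t}-\frac{\mu a+b}{\nu-\mu}\,e^{-\nu t}.
\end{equation}
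The ratio $\lambda(1+w)^2/w$ in \eqref{eq:cauchy} has modulus at most $1/2$ on
the circle, so we may sum under the integral. We have
\[
w-\lambda(1+w)^2=(\nu w-\mu)(\nu-\mu w),
\]
and the only zero of this polynomial in $|w|\le1/2$ is $w=\mu/\nu$, where
$1+w=1/\nu$. Cauchy's formula gives
\[
\sum_{\ell=0}^\infty y_\ell
=\frac1{2\pi i}\oint_{|w|=1/2}\frac{G(w)\,dw}{w-\lambda(1+w)^2}
=\frac{G(\mu/\nu)}{\nu^2-\mu^2}
=\frac{\nu a+b}{\nu-\mu}\,e^{-\mu t}.
\]
This is the first term of \eqref{eq:modes}. The second has modulus at most
$2e^{-t/2}$, since $\nu-\mu\ge2/3$ and $\nu\ge1/2$.
\end{proof}

\subsection{Estimate of the remainder}

\begin{proposition}\label{prop:scalar}
For every $\lambda\ge0$ and $m\in\N\cup\{0\}$,
\[
\left|y(t)-\sum_{\ell=0}^m y_\ell\right|
\le4(9\lambda)^{m+1}e^{-t\lambda/2}+2(1+t)e^{-t/8}.
\]
\end{proposition}

\begin{proof}
If $9\lambda\le1$, Lemma \ref{lem:sum} bounds the left-hand side by
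$\sum_{\ell>m}|y_\ell|+2e^{-t/2}$.
If $9\lambda>1$, then $\operatorname{Re}\delta\le\sqrt5/6<3/8$, and
\eqref{eq:ybound} bounds it by $\sum_{\ell\le m}|y_\ell|+(1+t)e^{-t/8}$.
In both cases every index $\ell$ in the sum satisfies
$(9\lambda)^\ell\le(9\lambda)^{m+1}$. Hence, by \eqref{eq:cauchy}, the sum is at
most $2(9\lambda)^{m+1}e^{-t\lambda/2}\sum_{\ell\ge0}2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf (i)} Let $t>0$, and write
$y(t)-\sum_{\ell=0}^my_\ell=R_0(\lambda)a+R_1(\lambda)b$.
By Lemma \ref{lem:spectral},
\[
u(t)-\sum_{\ell=0}^m\overline{u}_\ell(t)=R_0(A)u_0+R_1(A)u_1.
\]
Proposition \ref{prop:scalar} with $(a,b)=(1,0)$ and $(0,1)$ bounds $|R_0|$ and
$|R_1|$ on $[0,\infty)$. The assertion follows from
\[
\sup_{\lambda\ge0}\,(9\lambda)^{m+1}e^{-t\lambda/2}
=\Big(\frac{18(m+1)}{et}\Big)^{m+1}
\le\Big(\frac{7(m+1)}{t}\Big)^{m+1}.
\]

{\bf (ii)} For $t\ge1$ this follows from {\bf (i)}. For $0\le t\le1$ we bound each
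term separately. Lemma \ref{lem:spectral} and \eqref{eq:ybound} give
$\|u(t)\|\le2(\|u_0\|+\|u_1\|)$. Since $\|(tA)^je^{-tA}\|\le j!$, the definition
of the profiles gives
$\|\overline{u}_\ell(t)\|\le C_\ell(\|A^\ell u_0\|+\|A^\ell u_1\|)$.
Finally, $\|A^\ell f\|\le\|f\|_{D(A^m)}$ for $0\le\ell\le m$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{CH} R. Chill, A. Haraux,
An optimal estimate for the difference of solutions of two abstract evolution
equations, J. Differential Equations {\bf 193} (2003), 385--395.

\bibitem{Eg} G. P. Egorychev,
\emph{Integral Representation and the Computation of Combinatorial Sums},
Amer. Math. Soc., Providence, 1984.

\bibitem{HSSSW} M. P. Heller, A. Serantes, M. Spali\'nski, V. Svensson, B. Withers,
Transseries for causal diffusive systems, arXiv:2011.13864.

\bibitem{IN} R. Ikehata, K. Nishihara,
Diffusion phenomenon for second order linear evolution equations,
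Studia Math. {\bf 158} (2003), 153--161.

\bibitem{KLT} S. Kr\'ol, Y. Latushkin, Y. Tomilov,
Diffusion phenomena for evolution equations, arXiv:2611.14951.

\bibitem{Ma} A. Matsumura,
On the asymptotic behavior of solutions of semi-linear wave equations,
Publ. Res. Inst. Math. Sci. {\bf 12} (1976), 169--189.

\bibitem{Mi} H. Michihisa,
$L^2$ asymptotic profiles of solutions to linear damped wave equations,
arXiv:1710.04870.

\bibitem{RTY} P. Radu, G. Todorova, B. Yordanov,
Diffusion phenomenon in Hilbert spaces and applications,
J. Differential Equations {\bf 250} (2011), 4200--4218.

\bibitem{RS} M. Reed, B. Simon,
\emph{Methods of Modern Mathematical Physics I: Functional Analysis},
revised edition, Academic Press, New York, 1980.

\bibitem{So1} M. Sobajima,
Higher order asymptotic expansion of solutions to abstract linear hyperbolic
equations, Math. Ann. {\bf 380} (2021), 1--19; arXiv:1912.00217.

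\bibitem{So2} M. Sobajima,
Asymptotic expansion for a class of second-order evolution equations in the
energy space and its applications, arXiv:2410.19366.

\bibitem{Ta} H. Takeda,
Higher-order expansion of solutions for a damped wave equation,
Asymptot. Anal. {\bf 94} (2015), 1--31.

\bibitem{WW} E. T. Whittaker, G. N. Watson,
\emph{A Course of Modern Analysis}, 4th edition,
Cambridge University Press, 1927.

\end{thebibliography}
}

\end{document}
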